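\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\TKD}{\mathrm{TKD}}
\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\groth}{\mathfrak{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rc}{\bullet}
\newcommand{\gh}{\circ}
\newcommand{\no}{\cdot}
\newcommand{\dg}[1]{\begin{array}{|ccc}#1\\\hline\end{array}}

\begin{document}

\title{A Kohnert rule for Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05E05; Secondary: 05A19, 14N15}
\keywords{Grothendieck polynomials, Kohnert diagrams, Bruhat order}

\begin{abstract}
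  Kohnert's rule generates the monomials of a Schubert polynomial by dropping cells of a Rothe diagram. Extensions to Grothendieck polynomials were conjectured by Ross and Yong and by Robichaux, and both have been disproved. In this paper, we prove an extension that is cancellation-free and holds for every permutation. Falling cells may leave ghosts, and ghosts may fall as well, but never past the cell to which they are tethered. We also characterize the resulting diagrams by an exchange condition on ordinary Kohnert diagrams.
\end{abstract}

\maketitle

Grothendieck polynomials were defined by Lascoux and Sch\"utzenberger \cite{LS82} to represent the structure sheaves of Schubert varieties in the $K$-theory of the flag manifold. Let $s_i$ act on polynomials by interchanging $x_i$ and $x_{i+1}$, and set
\begin{equation}
  \overline{\partial}_i f = \frac{(1-x_{i+1})f-(1-x_i)\,s_i f}{x_i-x_{i+1}},
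  \qquad
  \pi_i f = \overline{\partial}_i (x_i f).
\end{equation}

\begin{definition}[\cite{LS82}]
  The \newword{Grothendieck polynomials} $\groth_w$, for $w\in\mathcal{S}_n$, are determined by $\groth_{n\cdots 21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and $\groth_w=\overline{\partial}_i\groth_{ws_i}$ when $w_i<w_{i+1}$.
\end{definition}

The terms of lowest degree in $\groth_w$ form the Schubert polynomial $\schubert_w$, for which Kohnert \cite{Koh91} proposed the following model. A \newword{diagram} is a finite set $T$ of cells $(r,c)$, with rows $r\geq 1$ counted upward and columns $c\geq1$ counted rightward. We write $x^T=\prod_{(r,c)\in T}x_r$. A \newword{Kohnert move} drops the rightmost cell of some row to the highest empty position beneath it. Let $\KD(D)$ be the closure of $\{D\}$ under Kohnert moves, and let
\[ \D(w)=\{(i,w_j)\mid i<j,\ w_i>w_j\} \]
be the \newword{Rothe diagram} of $w$. Kohnert's rule is the identity
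\begin{equation}
  \schubert_w=\sum_{T\in\KD(\D(w))}x^T .
  \label{e:kohnert}
\end{equation}
After arguments of Winkel \cite{Win99,Win02}, it was proved bijectively by Assaf \cite{Ass22}. Armon, Assaf, Bowling and Ehrhard \cite{AABE23} extended it to the characters of flagged Schur modules for \newword{southwest} diagrams, meaning those $D$ for which $(r,c'),(r',c)\in D$ with $r<r'$ and $c<c'$ implies $(r,c)\in D$.

The pipe dream formula for $\schubert_w$ has long had an extension to $\groth_w$ \cite{FK94}, but \eqref{e:kohnert} has resisted one. Ross and Yong \cite{RY15} conjectured a rule in which a falling cell may leave behind an immobile \emph{ghost}. Pan and Yu \cite{PY23} proved the companion conjecture for Lascoux polynomials. For Grothendieck polynomials, Robichaux \cite{Rob} found a counterexample in $\mathcal{S}_8$, proposed a second rule in which ghosts also fall, and proved both rules for $321$-avoiding permutations. St.~Dizier \cite{StD26} proved both for $1432$-avoiding permutations, and showed that in $\mathcal{S}_9$ the second rule can both overcount and undercount.

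We give a rule valid for all permutations. We take ghosts from Ross and Yong, and the idea of moving them from Robichaux. Her ghosts may jump over ghosts but not over real cells. Ours do the opposite, subject to one restriction.

\begin{definition}
  A \newword{tethered diagram} is a pair $(T,G)$ of disjoint diagrams, whose elements are called \newword{real cells} and \newword{ghosts} respectively, in which each ghost is \newword{tethered} to a real cell below it in its column. An \newword{entry} is a real cell or a ghost.
\end{definition}

\begin{definition}
  Let $X$ be the rightmost entry of row $r$ of a tethered diagram. Suppose the highest empty position beneath $X$ is in row $p$, and all entries between the two are real. A \newword{tethered move} drops $X$ to row $p$, as follows.
  \begin{itemize}
  \item[(a)] If $X$ is real, it may leave in row $r$ a ghost tethered to $X$. It keeps its own ghosts, and takes over those tethered to the cells it jumps.
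  \item[(b)] If $X$ is a ghost, the move is allowed only if $X$ does not jump the cell to which it is tethered. It keeps its tether, and may leave in row $r$ a ghost tethered to the same cell.
  \end{itemize}
  Let $\TKD(D)$ be the set of pairs $(T,G)$ obtainable from $(D,\varnothing)$ by tethered moves. The tethers are forgotten at the end, so each pair is counted once.
  \label{def:move}
\end{definition}

For example, Fig.~\ref{fig:moves} shows five members of $\TKD(\D(12365847))$, each obtained from the one before by one or more moves. The last step is a move of type (b).

\begin{figure}[ht]
  \[
    \arraycolsep=2pt
    \dg{\rc&\no&\rc\\ \rc&\no&\no\\ \rc&\rc&\no\\ \no&\no&\no\\ \no&\no&\no\\ \no&\no&\no}
    \quad\to\quad
    \dg{\rc&\no&\no\\ \rc&\no&\no\\ \rc&\gh&\rc\\ \no&\no&\no\\ \no&\no&\no\\ \no&\rc&\no}
    \quad\to\quad
    \dg{\no&\no&\no\\ \no&\no&\no\\ \rc&\gh&\rc\\ \no&\no&\no\\ \rc&\no&\no\\ \rc&\rc&\no}
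    \quad\to\quad
    \dg{\no&\no&\no\\ \no&\no&\no\\ \rc&\gh&\no\\ \no&\no&\rc\\ \rc&\no&\no\\ \rc&\rc&\no}
    \quad\to\quad
    \dg{\no&\no&\no\\ \no&\no&\no\\ \rc&\no&\no\\ \no&\gh&\rc\\ \rc&\no&\no\\ \rc&\rc&\no}
  \]
  \caption{\label{fig:moves}Tethered moves for $12365847$, with real cells $\rc$ and ghosts $\gh$. Only the nonempty columns $4,5,7$ are drawn.}
\end{figure}

\begin{theorem}[Kohnert's rule for Grothendieck polynomials]
  For every permutation $w$,
  \begin{equation}
    \groth_w=\sum_{(T,G)\in\TKD(\D(w))}(-1)^{|G|}\,x^{T}x^{G}.
    \label{e:main}
  \end{equation}
  \label{thm:main}
\end{theorem}

The sign of a term depends only on its degree, so nothing cancels in \eqref{e:main}. Ghosts never vanish, so the terms of lowest degree give \eqref{e:kohnert}, which our proof does not assume. The moves of Ross and Yong are the moves of type (a) with the tethers ignored, which gives the following.

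\begin{corollary}
  The Ross--Yong rule never overcounts a coefficient of $\groth_w$. It is correct for $w$ if and only if moves of type \textup{(a)} suffice to generate $\TKD(\D(w))$.
\end{corollary}

Robichaux's counterexample is the coefficient of $x_1^3x_2^3x_3^3x_4^2$ in $\groth_{12365847}$. It equals $3$, while the Ross--Yong rule gives $2$. Our three diagrams appear in Fig.~\ref{fig:three}.

\begin{figure}[ht]
  \[
    \arraycolsep=2pt
    \dg{\rc&\gh&\no\\ \rc&\gh&\gh\\ \gh&\gh&\gh\\ \rc&\rc&\rc}
    \qquad\qquad
    \dg{\rc&\no&\gh\\ \rc&\gh&\gh\\ \gh&\gh&\gh\\ \rc&\rc&\rc}
    \qquad\qquad
    \dg{\rc&\gh&\no\\ \gh&\gh&\gh\\ \rc&\gh&\gh\\ \rc&\rc&\rc}
  \]
  \caption{\label{fig:three}The diagrams for $12365847$ with monomial $x_1^3x_2^3x_3^3x_4^2$.}
\end{figure}

Our second theorem describes the same diagrams using ordinary Kohnert diagrams alone, in the spirit of the tableau complexes of Knutson, Miller and Yong \cite{KMY08}.

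\begin{theorem}
  Let $D$ be southwest, and let $T,G$ be disjoint diagrams. Then $(T,G)\in\TKD(D)$ if and only if the following holds for every $H\subseteq G$ with at most one cell in each column, including $H=\varnothing$: some member of $\KD(D)$ is obtained from $T$ by raising, for each $g\in H$, one cell of $T$ beneath $g$ to the position $g$.
  \label{thm:exchange}
\end{theorem}

To prove both theorems, we introduce a test that reads a diagram one column at a time. We show that the diagrams passing the test have the right generating polynomial, that tethered moves preserve the test, and that every diagram passing it can be reached by tethered moves.

We begin with an operator formula. It is a variant of the orthodontia formulas of Magyar \cite{Mag98} and of M\'esz\'aros, Setiabrata and St.~Dizier \cite{MSS22}. From now on all diagrams lie in rows $[n]=\{1,\ldots,n\}$.

\begin{definition}
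  A \newword{schedule} starts with the set $R=[n]$ and performs a finite sequence of steps of two kinds, where $N$ denotes the current size of $R$.
  \begin{itemize}
  \item \newword{Write} the next column of a diagram, with cells in the $k$ lowest rows of $R$, for some $0\leq k\leq N$. The operator of this step is multiplication by $x_1\cdots x_k$.
  \item \newword{Delete} the $i$th lowest row of $R$. The operator of this step is $\pi_i\pi_{i+1}\cdots\pi_{N-1}$.
  \end{itemize}
  The \newword{polynomial of the schedule} is $O_1O_2\cdots O_m(1)$, where $O_1,\ldots,O_m$ are the operators of its steps in order.
\end{definition}

Every southwest diagram is written by a schedule: before writing column $c$, delete all rows with no cell in columns $\geq c$. For a Rothe diagram we use another.

\begin{lemma}
  For $w\in\mathcal{S}_n$, some schedule writes $\D(w)$ and has polynomial $\groth_w$.
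  \label{lem:rothe}
\end{lemma}

\begin{proof}
  For $c=1,\ldots,n$, write the rows of $R$ below $w^{-1}(c)$, and then delete $w^{-1}(c)$. This writes $\D(w)$. Suppose $w_{k+1}=1$, and obtain $w'\in\mathcal{S}_{n-1}$ by removing this letter and lowering the others by one. By induction on $n$, it suffices to show
  \[ \groth_w=x_1\cdots x_k\,\pi_{k+1}\cdots\pi_{n-1}\groth_{w'} . \]
  For $k=n-1$, this holds when $w=n\cdots21$, and then for all such $w$ because $\overline{\partial}_1,\ldots,\overline{\partial}_{n-2}$ commute with $x_1\cdots x_{n-1}$. For smaller $k$, it follows by descending induction from $\groth_w=\overline{\partial}_{k+1}\groth_{ws_{k+1}}$ and $\overline{\partial}_{k+1}(x_1\cdots x_{k+1}f)=x_1\cdots x_k\pi_{k+1}f$.
\end{proof}

Thus Theorem~\ref{thm:main} is a case of the following, whose lowest degree terms recover the operator form of the theorem of \cite{AABE23}.

\begin{theorem}
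  If a schedule writes $D$, then its polynomial is
  \[ \sum_{(T,G)\in\TKD(D)}(-1)^{|G|}x^Tx^G . \]
  \label{thm:southwest}
\end{theorem}

We now set up the test. For $A\subseteq[n]$ and $0\leq s\leq t\leq n$, let $A(s,t]$ be the number of $a\in A$ with $s<a\leq t$. A \newword{profile} of length $N$ is an integer array $h(j,s)$ with $0\leq j\leq N$ and $0\leq s\leq n$. We call $j$ the \newword{level}, and we compare profiles entrywise. A \newword{flag} is a chain $A_0\subset\cdots\subset A_N\subseteq[n]$ with $|A_j|=j$, and its profile is $h(j,s)=A_j(s,n]$. A permutation $u\in\mathcal{S}_n$ has the flag $u[j]=\{u_1,\ldots,u_j\}$, whose profile we denote by $h_u$. Bruhat order is given by $v\leq u$ if and only if $h_v\leq h_u$ \cite[Thm.~2.1.5]{BB05}.

Let $C$ be a column of a tethered diagram, and let $b$ be the set of rows of its real cells. A \newword{family} is a real cell together with the ghosts tethered to it. Let $C(s,t]$ be the number of families having a member in the rows $(s,t]$. A column with no ghosts is identified with the set $b$.

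\begin{definition}
  For $h$ a profile of length $N$ and $k=|b|\leq N$, define $h\cdot C$ by
  \begin{align}
    (h\cdot C)(j,t)&=\min_{s\leq t}\big(h(j,s)-C(s,t]\big) && (j\geq k), \label{e:upper}\\
    (h\cdot C)(j,s)&=\min_{t\geq s}\big(h(j,t)+b(s,t]\big) && (j<k). \label{e:lower}
  \end{align}
  We say $h$ \newword{admits} $C$ if $(h\cdot C)(k,n)\geq0$, that is, if $C(s,n]\leq h(k,s)$ for all $s$. For $1\leq i\leq N$, define the profile $h'=h\cdot\delta_i$ of length $N-1$ by $h'(j,s)=h(j,s)$ for $j<i$ and
  \begin{equation}
    h'(j,s)=\min\big(h'(j-1,s)+1,\ h(j+1,s)\big) \qquad (i\leq j<N).
    \label{e:delete}
  \end{equation}
\end{definition}

Both operations are monotone in $h$, and $h\cdot C\leq h$. If a flag is written as a word $u_1\cdots u_N$ with $A_j=\{u_1,\ldots,u_j\}$, then $\delta_i$ sorts the letters in positions $j,j+1$ into decreasing order for $j=i,\ldots,N-1$ in turn, and then drops the last letter. So $\delta_i$ takes a flag to a flag whose largest set lies in $A_N$. Columns act on flags as well.

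\begin{lemma}
  If the profile $h$ of a flag $A$ admits $C$, then $h\cdot C$ is the profile of a flag $A'$ with $A'_k=b$.
  \label{lem:flag}
\end{lemma}

\begin{proof}
  Write $f_j=(h\cdot C)(j,\cdot)$. First let $j\geq k$, and let $\sigma_j(t)$ be the largest $s$ attaining the minimum in \eqref{e:upper}. If row $t$ is occupied, let $t^-$ be the row of the next lower member of its family, with $t^-=0$ for a real cell. For $s<t$, the difference $C(s,t]-C(s,t-1]$ is $1$ if row $t$ is occupied and $t^-\leq s$, and is $0$ otherwise. Hence $f_j(t-1)-f_j(t)\in\{0,1\}$, and the set $A'_j$ of those $t$ where it is $1$ is described by
  \[ \big(t\in A_j \text{ and } \sigma_j(t-1)=t-1\big)\quad\text{or}\quad\big(t \text{ is occupied and } t^-\leq\sigma_j(t-1)\big). \]
  Since $h(j+1,s)-h(j,s)$ weakly decreases in $s$, we have $\sigma_{j+1}\geq\sigma_j$. Thus $b\subseteq A'_j\subseteq A'_{j+1}$. Also $f_j(0)=j$, and $f_j(n)=0$ because $h$ admits $C$. So $f_j(t)=A'_j(t,n]$ and $|A'_j|=j$, which forces $A'_k=b$.

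  Now let $j<k$. Then $f_j(n)=0$, and $f_j(s-1)$ is the smaller of $h(j,s-1)$ and $f_j(s)+b(s-1,s]$, where $h(j,s-1)\geq f_j(s)$. Hence $f_j(s-1)-f_j(s)\in\{0,1\}$, and it is $1$ exactly when $s\in b$ and $A_j(s-1,t]>b(s,t]$ for some $t\geq s$. The sets $A'_j$ of such $s$ increase with $j$ and lie in $b$. Finally, $b(t,n]\leq C(t,n]\leq A_k(t,n]$ gives $b(0,t]\geq A_j(0,t]$ for all $t$. So $|A'_j|=f_j(0)=j$.
\end{proof}

In particular, if $h_u$ admits $C$, then $h_u\cdot C$ is the profile of a permutation $u\cdot C\leq u$.

\begin{definition}
  Consider a final segment of a schedule, and a profile $h$ whose length is the size of $R$ at the start of the segment. Let $E$ be a tethered diagram in the columns written by the segment, with as many real cells in each column as the schedule writes there. Run through the steps, replacing the current profile by its product with $\delta_i$ at a deletion, and with the corresponding column of $E$ at a writing step. Then $E$ is \newword{accepted from $h$} if each column is admitted by the profile that meets it. It is \newword{accepted} if this holds for the whole schedule with $h=h_{12\cdots n}$.
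\end{definition}

A diagram accepted from $h$ is accepted from any $h'\geq h$. Call a column \newword{standard} if each ghost is tethered to the nearest real cell below it. In that case
\begin{equation}
  C(s,t]=b(s,t]+\begin{cases}1&\text{if the lowest entry in $(s,t]$ is a ghost,}\\0&\text{otherwise,}\end{cases}
  \label{e:standard}
\end{equation}
and for any other tethering $C(s,t]$ is at least this large. So a pair $(T,G)$ is accepted with some tethering if and only if it is accepted with the standard one. We call such a pair \newword{admissible}.

To compute the generating polynomial of admissible pairs, we study one column. Fix $k$, and for $u,v\in\mathcal{S}_n$ let $\B(v,u)=\{y[k]\mid v\leq y\leq u\}$. Consider the following inequalities on a $k$-subset $b\subseteq[n]$, for all $s\leq t$:
\begin{align}
  h_v(j,t)+b(s,t]&\leq h_u(j,s) && (j\geq k), \label{e:U}\\
  h_v(j,s)&\leq h_u(j,t)+b(s,t] && (j<k). \label{e:L}
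\end{align}
Call $g\in[n]\setminus b$ \newword{free} for $b$ if \eqref{e:U} is strict whenever $s=g-1$ and $t\geq g$. When nonempty, $\B(v,u)$ is the set of bases of a positroid (see \cite{TW15}), and part (iv) below is a case of Crapo's decomposition by external activity \cite{Cra69}. We prove what we need directly.

\begin{lemma}
  Let $u,v\in\mathcal{S}_n$ and let $b$ be a $k$-subset of $[n]$.
  \begin{itemize}
  \item[(i)] We have $b\in\B(v,u)$ if and only if \eqref{e:U} and \eqref{e:L} hold.
  \item[(ii)] A standard column $C$ with real cells $b$ is admitted by $h_u$ and satisfies $v\leq u\cdot C$ if and only if $b\in\B(v,u)$ and all ghosts of $C$ are free for $b$.
  \item[(iii)] If $g$ is free for $b\in\B(v,u)$, then $(b\setminus p)\cup g\in\B(v,u)$ for some $p\in b$ with $p<g$.
  \item[(iv)] If $U\subseteq[n]$ contains a member of $\B(v,u)$, then it contains exactly one member for which no element of $U$ is free.
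  \end{itemize}
  \label{lem:bases}
\end{lemma}

\begin{proof}
  (i) If $y[k]=b$, then $b\subseteq y[j]$ for $j\geq k$ and $y[j]\subseteq b$ for $j<k$. So \eqref{e:U} and \eqref{e:L} hold with $y$ in place of both $u$ and $v$, and they persist when $v\leq y\leq u$. Conversely, the inequalities say $h_v\leq h_u\cdot b$. This implies that $h_u$ admits $b$, so by Lemma~\ref{lem:flag} we may take $y=u\cdot b$.

  (ii) The first condition amounts to \eqref{e:L} together with \eqref{e:U} for $C(s,t]$ in place of $b(s,t]$. By \eqref{e:standard}, this implies \eqref{e:U}, and the case $s=g-1$ shows that each ghost $g$ is free. Conversely, if the lowest entry in $(s,t]$ is a free ghost $g$, then
  \[ h_v(j,t)+C(s,t]=h_v(j,t)+b(g-1,t]+1\leq h_u(j,g-1)\leq h_u(j,s). \]

  (iii) Choose $(j_0,s_0,t_0)$ giving equality in \eqref{e:U}, with $s_0<g\leq t_0$ and $s_0$ as large as possible. One such triple is $(k,0,n)$. Set $p=s_0+1$. Since $g$ is free, $p<g$. For $p\leq t<g$, the inequality \eqref{e:U} is strict at $(j_0,t,t_0)$, and subtracting it from the equality gives
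  \begin{equation}
    b(s_0,t]>u[j_0](s_0,t] \qquad (p\leq t<g).
    \label{e:excess}
  \end{equation}
  Taking $t=p$ shows $p\in b$. Replacing $p$ by $g$ raises $b(s,t]$ by one when $p\leq s<g\leq t$, and there \eqref{e:U} is strict by the choice of $s_0$. It lowers $b(s,t]$ by one when $s<p\leq t<g$. There \eqref{e:L} is strict, since $u[j]\subseteq u[j_0]$ and \eqref{e:excess} give
  \[ h_v(j,s)\leq h_u(j,s_0)+b(s,s_0]<h_u(j,t)+b(s,t]. \]
  All other counts are unchanged, so (i) applies.

  (iv) By (iii), a member inside $U$ with the largest sum has no free element in $U$. Now let $b\neq b'$ be members inside $U$, and let $g$ be the largest element of their symmetric difference, say $g\in b'$. Then $b'(g-1,t]=b(g-1,t]+1$ for $t\geq g$, so \eqref{e:U} for $b'$ shows that $g$ is free for $b$.
\end{proof}

In the variables $z_r=x_r/(1-x_r)$, the $\pi_i$ are the usual Demazure operators:
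\[ \pi_if=\frac{z_if-z_{i+1}\,s_if}{z_i-z_{i+1}} . \]
Set $\theta_i=\pi_i-1$. We use the standard facts that both the $\pi_i$ and the $\theta_i$ satisfy the braid relations, that $\pi_i^2=\pi_i$ and $\theta_i^2=-\theta_i$, and that their products along reduced words satisfy $\pi_u=\sum_{v\leq u}\theta_v$. Pittie and Ram \cite{PR99} and Littelmann and Seshadri \cite{LS03} showed how to commute $\pi_u$ past a dominant monomial in the $z_r$. For $z_1\cdots z_k$, their formula is a sum over the permutations $u\cdot b$, which are Deodhar's maximal lifts. We need the analog for $x_1\cdots x_k$.

\begin{lemma}
  For $u\in\mathcal{S}_n$ and $0\leq k\leq n$, we have the identity of operators
  \begin{equation}
    \pi_u\,x_1\cdots x_k=\sum_C(-1)^{\#\{\text{ghosts of }C\}}\,x^C\,\pi_{u\cdot C},
    \label{e:commute}
  \end{equation}
  summed over the standard columns $C$ with $k$ real cells admitted by $h_u$. Here $x^C$ is the product of $x_r$ over the occupied rows of $C$.
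  \label{lem:commute}
\end{lemma}

\begin{proof}
  For $U\subseteq[n]$, let $m_U=\prod_{r\in U}x_r\prod_{r\notin U}(1-x_r)$. Let $\chi(v,u,U)$ be $1$ if $U$ contains a member of $\B(v,u)$ and $0$ otherwise. By Lemma~\ref{lem:bases}(iv),
  \[ P_{v,u}:=\sum_U\chi(v,u,U)\,m_U=\sum_{b\in\B(v,u)}\ \prod_{r\in b}x_r\prod_{g\text{ free for }b}(1-x_g). \]
  By Lemma~\ref{lem:bases}(iii) every free row lies above an element of $b$, so any set of free rows is the set of ghosts of a standard column. Hence, by Lemma~\ref{lem:bases}(ii), the right side of \eqref{e:commute} is $\sum_vP_{v,u}\theta_v$. We show by induction on the length of $u$ that the left side is too. This is clear when $u$ is the identity.

  Write $\tau=s_i$ and suppose $\tau u>u$. We have $\pi_i(fg)=\pi_i(f)\,g+(\tau f)\,\theta_i(g)$. For $\tau v>v$ we also have $\theta_i\theta_v=\theta_{\tau v}=-\theta_i\theta_{\tau v}$. So we must show that, for such $v$,
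  \begin{equation}
    P_{v,\tau u}=\pi_iP_{v,u},\qquad P_{\tau v,\tau u}=\tau P_{v,u}+(\pi_i-\tau)P_{\tau v,u}.
    \label{e:recur}
  \end{equation}
  If $\tau U=U$, then $\pi_im_U=\tau m_U=m_U$. The other subsets come in pairs $U$ and $U'=\tau U$, with $i\in U$ and $i+1\notin U$. For these, $\pi_im_U=m_U+m_{U'}$ and $\pi_im_{U'}=0$. Thus \eqref{e:recur} follows from
  \begin{equation}
    \chi(v,\tau u,U)=\chi(\tau v,\tau u,U)=\chi(v,u,U) \label{e:chi1}
  \end{equation}
  for $\tau U=U$, together with the following for each pair:
  \begin{gather}
    \chi(v,\tau u,U)=\chi(v,\tau u,U')=\chi(\tau v,\tau u,U')=\chi(v,u,U), \label{e:chi2}\\
    \chi(\tau v,\tau u,U)-\chi(\tau v,u,U)=\chi(v,u,U')-\chi(\tau v,u,U'). \label{e:chi3}
  \end{gather}

  Let $y^-$ and $y^+$ be the smaller and larger of $y$ and $\tau y$. By the lifting property \cite[Prop.~2.2.7]{BB05}, the conditions $y\in[v,\tau u]$, $y^-\in[v,u]$ and $y^+\in[\tau v,\tau u]$ are equivalent. If $y[k]$ contains exactly one of $i,i+1$, then $i\in y^-[k]$ and $i+1\in y^+[k]$. Otherwise $y^-[k]=y^+[k]$. So each term of \eqref{e:chi1} and \eqref{e:chi2} records whether $y^-[k]\subseteq U$ for some $y\in[v,\tau u]$, and these identities hold.

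  For \eqref{e:chi3}, let $U_0=U\setminus i$ and $a=\chi(v,u,U_0)$. By \eqref{e:chi1}, also $a=\chi(\tau v,\tau u,U_0)$. If $y\leq\tau u$ and $i\in y[k]\subseteq U$, then $y=y^-\leq u$. If $y\geq v$ and $i+1\in y[k]\subseteq U'$, then $y=y^+\geq\tau v$. Therefore
  \[ \chi(\tau v,\tau u,U)=\max\big(a,\chi(\tau v,u,U)\big),\qquad \chi(v,u,U')=\max\big(a,\chi(\tau v,u,U')\big). \]
  This proves \eqref{e:chi3} if $a=0$ or $\tau v\not\leq u$. Otherwise take $b\in\B(v,u)$ with $b\subseteq U_0$. It suffices to show $b\in\B(\tau v,u)$, for then both sides of \eqref{e:chi3} vanish. The profiles $h_{\tau v}$ and $h_v$ differ only at the entries $(j,i)$, and $h_{\tau v}(j,i)\leq h_v(j,i-1)$. Since $i\notin b$, each inequality in \eqref{e:U} or \eqref{e:L} involving $h_{\tau v}(j,i)$ follows from the corresponding one for $h_v(j,i-1)$. The only exception is \eqref{e:U} with $s=t=i$, which holds because $\tau v\leq u$.
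\end{proof}

\begin{theorem}
  The polynomial of a schedule is $\sum(-1)^{|G|}x^Tx^G$, summed over its admissible pairs $(T,G)$.
  \label{thm:count}
\end{theorem}

\begin{proof}
  Start with $\pi_u$ for $u$ the identity, and move it from left to right through $O_1\cdots O_m$. At a writing step, apply Lemma~\ref{lem:commute}. At a deletion, use $\pi_u\pi_j=\pi_{u'}$, where $u'$ is $u$ with $u_j,u_{j+1}$ sorted into decreasing order. Each level of $h\cdot C$ depends only on the same level of $h$. So in every term, levels $0,\ldots,N$ of $h_u$ form the current profile of the test. At the end, $\pi_u(1)=1$.
\end{proof}

It remains to identify the admissible pairs with $\TKD(D)$. Call $A$ the \newword{increasing flag} of $R$ if each $A_j$ consists of the $j$ lowest elements of $R$. Its profile admits the column $A_k$ and is unchanged by it, as one sees from \eqref{e:upper} and \eqref{e:lower}. Also, $\delta_i$ takes it to the increasing flag of $R$ with its $i$th element deleted. Hence the diagram $D$ written by a schedule is itself accepted.

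A move from row $r$ requires that row to be empty further right, and the next lemma records what this gains. Given a profile $h$, define $h^r(j,s)=h(j,s)$ for $s\geq r$ and
\[ h^r(j,s)=\min\big(h(j,s),\ h(j,r)+r-1-s\big)\qquad (s<r). \]

\begin{lemma}
  If $E$ has no entry in row $r$ and is accepted from $h$, then it is accepted from $h^r$.
  \label{lem:empty}
\end{lemma}

\begin{proof}
  The maps $h\mapsto h^r$ and $h\mapsto h\cdot\delta_i$ commute, since they take minima and add constants in different arguments. So by monotonicity it suffices to prove $h^r\cdot C\geq(h\cdot C)^r$ for a column $C$ empty in row $r$. At $(k,n)$ this also shows that $h^r$ admits $C$ if $h$ does. We need only bound those terms of \eqref{e:upper} and \eqref{e:lower} in which $h^r$ differs from $h$.

  In \eqref{e:upper}, such a term is $h(j,r)+r-1-s-C(s,t]$ with $s<r$. If $t\geq r$, then $C(s,t]\leq r-1-s+C(r,t]$, so the term is at least $(h\cdot C)(j,t)$. If $t<r$, then $C(s,t]\leq t-s$, so it is at least $(h\cdot C)(j,r)+r-1-t$. In \eqref{e:lower}, such a term has $t<r$ and satisfies
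  \[ h(j,r)+r-1-t+b(s,t]\geq h(j,r)+b(s,r]\geq(h\cdot C)(j,s). \qedhere \]
\end{proof}

\begin{theorem}
  If a schedule writes $D$, then every pair in $\TKD(D)$ is admissible.
  \label{thm:forward}
\end{theorem}

\begin{proof}
  Since $D$ is accepted, it suffices to show that a move preserves acceptance. Suppose a move from row $r$ to row $p$ changes the column $C$ to $C'$, and let $h$ be the profile that meets this column. We claim
  \begin{equation}
    \begin{aligned}
      C'(s,t]&\leq C(s,r]-(r-1-t) &&\text{if } s<p\leq t<r,\\
      C'(s,t]&\leq C(s,t] &&\text{otherwise.}
    \end{aligned}
    \label{e:drop}
  \end{equation}

  \textsc{Case (ghost)}: Only the family of the moving ghost changes. It gains row $p$, and it met row $r$ before, which gives the second line. For the first, every family meeting $(s,t]$ in $C'$ meets $(s,r]$ in $C$. So do the $r-1-t$ families whose real cells lie strictly between rows $t$ and $r$, and none of these meets $(s,t]$ in $C'$, because the moving ghost is tethered below row $p$.

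  \textsc{Case (real cell)}: The $r-p$ families with real cells in $(p,r]$ have all their ghosts above row $r$. They are replaced by $r-p-1$ singletons, in the rows strictly between $p$ and $r$, and one family consisting of a real cell in row $p$ and ghosts in rows $\geq r$. The other families are unchanged and avoid $[p,r]$, so we count only the affected ones meeting $(s,t]$. If $t<p$, there are none. If $s\geq r$, they have only been merged. If $p\leq s<r$, there are at least $\min(t,r)-s$ before the move and at most that many after. If $s<p$ and $t\geq r$, there are $r-p$ both before and after. If $s<p\leq t<r$, there are $t-p+1$ after the move, while $r-p$ met $(s,r]$ before. This proves \eqref{e:drop}.

  For the real cells, $b'(s,t]\geq b(s,t]$ unless a real cell moves and $p\leq s<r\leq t$, in which case $b'(s,t]=b(r,t]+r-1-s$. Substituting this and \eqref{e:drop} into \eqref{e:upper} and \eqref{e:lower} gives $h\cdot C'\geq(h\cdot C)^r$. In particular, $h$ admits $C'$. The columns to the right are empty in row $r$ and are accepted from $h\cdot C$. By Lemma~\ref{lem:empty} they are accepted from $(h\cdot C)^r$, and so from $h\cdot C'$.
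\end{proof}

For the converse we undo moves, and it is convenient to adjust tethers along the way. Say $E$ \newword{leads to} $E'$ if $E'$ is obtained from $E$ by tethered moves and by steps that retether a ghost to a higher real cell, still below the ghost.

These extra steps produce no new pairs $(T,G)$. Indeed, suppose $E_1$ and $E_2$ differ only in that every tether of $E_1$ is weakly lower than in $E_2$. Then any move on $E_2$ is allowed on $E_1$, and the results are related in the same way. This is because a move of type (a) sends tether rows in $(p,r]$ to $p$ and fixes the others, which is a weakly increasing map. Note also that moves in a column do not depend on the columns to its left.

\begin{lemma}
  Suppose $E$ is accepted from the profile $h$ of a flag $A_0\subset\cdots\subset A_N$. Then some $E_0$ that is accepted from $h$ and has all its entries in the rows $A_N$ leads to $E$.
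  \label{lem:lift}
\end{lemma}

\begin{proof}
  We use induction on the number of steps in the segment of the schedule. If there are none, there is nothing to prove. If the first is a deletion, then the largest set of the new flag lies in $A_N$, and induction applies.

  Otherwise let $C$ be the first column of $E$, and let $A'$ be the flag with profile $h\cdot C$. By induction, we may assume that the later columns have all their entries in the rows $A'_N$. If the entries of $C$ lie in the rows $A_N$, then $C(s,t]\leq A_N(s,t]$ for all $s\leq t$. So $A'_N=A_N$ by \eqref{e:upper}, and we are done.

  If not, we construct a column $\widetilde{C}$ such that $h\cdot\widetilde{C}\geq h\cdot C$, and such that the diagram with $\widetilde{C}$ in place of $C$ leads to $E$. That diagram is then accepted from $h$. The sum of $n+1-t$ over the occupied rows $t$ will be smaller for $\widetilde{C}$ than for $C$, so a second induction, on this sum, finishes the proof.

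  Let $p$ be the lowest occupied row of $C$ outside $A_N$. Since $p\notin A_j$ for any $j$,
  \begin{equation}
    h(j,s)\geq h(j,p-1)-(s-p)\qquad(s\geq p).
    \label{e:gap}
  \end{equation}
  Let $r>p$ be the first row that is empty or holds a member of a family meeting $[p,r)$. It exists, since otherwise $C(p-1,n]=n-p+1>h(k,p-1)$. The rows $[p,r)$ are occupied by members of $r-p$ distinct families. Call this set of families $\F$.

  We first show $r\notin A'_N$. Set $M=h(N,p-1)-(r-p)$. Then $(h\cdot C)(N,r-1)\leq M$, by taking $s=p-1$ in \eqref{e:upper}. For $s<p$ we have $C(s,r]\leq A_N(s,p-1]+(r-p)$, and for $p\leq s\leq r$ we have $C(s,r]\leq r-s$ and \eqref{e:gap}. In both cases $h(N,s)-C(s,r]\geq M$. Hence $(h\cdot C)(N,r)\geq(h\cdot C)(N,r-1)$, that is, $r\notin A'_N$. So row $r$ is empty in all later columns.

  \textsc{Case (no ghost in $[p,r)$)}: Form $\widetilde{C}$ by removing the ghost in row $r$, if there is one, and raising the real cell in row $p$ to row $r$. Tether to this cell every ghost above row $r$ from a family of $\F$.

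  \textsc{Case (some ghost in $[p,r)$)}: Let $q$ be the row of the highest such ghost, and let $Y$ be the lowest real cell of any family in $\F$. The real cell of the ghost in row $q$ is not in $[p,r)$, so $Y$ lies below row $p$. Form $\widetilde{C}$ by emptying row $q$ and placing a ghost in row $r$, if there is none. Tether to $Y$ the ghost in row $r$ and every ghost above row $r$ from a family of $\F$.

  In either case the entry of $\widetilde{C}$ in row $r$ may make a tethered move, to row $p$ or row $q$ respectively. Let it leave a ghost exactly when $C$ has one in row $r$. The result is $C$ with weakly lower tethers, so the new diagram leads to $E$. The sum for the second induction has decreased.

  It remains to show $h\cdot\widetilde{C}\geq h\cdot C$. Below row $r$ we have only removed an entry, and above row $r$ we have only merged families. An interval containing $[p,r]$ meets every family of $\F$ in $C$, and the families outside $\F$ are unchanged. Hence $\widetilde{C}(s,t]\leq C(s,t]$ unless $p\leq s<r\leq t$. In that range, let $e$ be the number of families outside $\F$ meeting $(r,t]$. All members of $\F$ above row $r$ have joined the family of the entry in row $r$, so
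  \[ \widetilde{C}(s,t]\leq r-s+e=C(p-1,t]-(s-p). \]
  With \eqref{e:gap}, this gives $h(j,s)-\widetilde{C}(s,t]\geq h(j,p-1)-C(p-1,t]$, which settles the levels $j\geq k$.

  For $j<k$, we have $\widetilde{b}(s,t]\geq b(s,t]$ unless we are in the first case and $s<p\leq t<r$. There $\widetilde{b}(s,t]=b(s,p-1]+t-p$, and \eqref{e:gap} gives
  \[ h(j,t)+\widetilde{b}(s,t]\geq h(j,p-1)+b(s,p-1]\geq(h\cdot C)(j,s). \qedhere \]
\end{proof}

\begin{theorem}
  If a schedule writes $D$, then every admissible pair lies in $\TKD(D)$.
  \label{thm:backward}
\end{theorem}

\begin{proof}
  Consider a final segment of the schedule starting from the set $R$, and let $A$ be the increasing flag of $R$. We show, by induction on the number of steps, that the columns of $D$ written by the segment lead to any $E$ accepted from the profile of $A$. A deletion takes an increasing flag to the next increasing flag, so suppose the first step writes the column $A_k$.

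  By Lemma~\ref{lem:lift}, we may assume that all entries of $E$ lie in the rows $R$. The first column $C$ satisfies $C(s,n]\leq A_k(s,n]$ for all $s$, so it has no entry above the highest row of $A_k$. Its entries therefore lie in the rows $A_k$. As $k$ of them are real, $C$ is the column $A_k$ with no ghosts. This column leaves the flag unchanged, and induction applies to the remaining columns.
\end{proof}

Theorems~\ref{thm:count}, \ref{thm:forward} and \ref{thm:backward} together prove Theorem~\ref{thm:southwest}, and with Lemma~\ref{lem:rothe} they prove Theorem~\ref{thm:main}. They also show that $T\in\KD(D)$ if and only if $(T,\varnothing)$ is admissible, from which we deduce the exchange description.

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
  Fix a schedule writing $D$, and suppose $(T,G)$ is admissible. Let $C$ be one of its standard columns, met by the profile $h$. Extend the flag of $h$ to a permutation $u$, and set $v=u\cdot C$. By Lemma~\ref{lem:bases}(ii), $b\in\B(v,u)$ and every ghost of $C$ is free. If this column contains $g\in H$, let $b'=(b\setminus p)\cup g$ as in Lemma~\ref{lem:bases}(iii), and otherwise let $b'=b$. Then $h\cdot b'\geq h\cdot C$ by Lemma~\ref{lem:bases}(i). By monotonicity, the diagram with the columns $b'$ is accepted, and so it lies in $\KD(D)$.

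  Conversely, suppose the exchange condition holds. Taking $|H|\leq1$ shows that $T\in\KD(D)$, and that each ghost lies in the rows $[n]$ above a real cell. Give $(T,G)$ the standard tethering, and suppose some column $C$ is not admitted, so that $(h\cdot C)(k,n)<0$. Expand \eqref{e:upper}, \eqref{e:lower} and \eqref{e:delete} back to the start of the schedule. This writes $(h\cdot C)(k,n)$ as a minimum of expressions whose form depends only on the schedule. Each is a constant plus one term for each column $C_c$ up to and including $C$, and that term is either $-C_c(s,t]$ or $b_c(s,t]$ for some interval $(s,t]$.

  Fix an expression with negative value. For each term $-C_c(s,t]$ in which the lowest entry of $(s,t]$ is a ghost, put that ghost into $H$. Let $T'\in\KD(D)$ be a diagram given by the exchange condition for $H$. Each raised cell starts below its interval and ends inside it, so by \eqref{e:standard} the expression has the same negative value on $T'$. Then $(T',\varnothing)$ is not admissible, a contradiction.
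\end{proof}

\end{document}
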